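\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\def\dist{\operatorname{dist}}
\def\Im{\operatorname{Im}}
\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\DD{{\mathbb D}}
\newcommand\TT{{\mathbb T}}
\newcommand\PP{{\mathcal P}}
\newcommand\Dir{{\mathfrak D}}

\title{Optimal approximants on the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Abstract}

For a polynomial $f$ without zeros in $\DD^n$ we determine how well $1$ can be approximated by $Pf$, where $P$ is a polynomial of degree $m$. In the Hardy and weighted Bergman spaces, in every dimension, the error is comparable to the volume of a sublevel set of the distance to the zeros of $f$. Over the bidisc we find the sharp rate for every such polynomial in every Dirichlet-type space $\Dir_\alpha$. It is governed by the order of contact of the zero set with the torus, and it acquires logarithmic factors from $\alpha=1/2$ on.

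\section{Introduction and statement of the results}

Let $X$ be a space of holomorphic functions on $\DD^n$ in which polynomials are dense, and let $\PP_m$ consist of the polynomials of degree at most $m$ in each variable. An \emph{optimal approximant} to $1/f$ is a minimizer of
$$P\mapsto\|1-Pf\|_X,\quad P\in\PP_m.$$
The minima tend to zero exactly when $f$ is cyclic in $X$. Our subject is the rate at which they do so when $f$ is a \emph{stable} polynomial, that is, one without zeros in $\DD^n$.

We work with two scales of spaces. For $\beta>-1$ let $A_\beta$ be the probability measure on $\DD$ with density proportional to $(1-|z|^2)^\beta$, and let $A_{-1}$ be normalized arc length on $\TT$. The product of $n$ copies of $A_\beta$ is denoted by $V_\beta$, and $\sigma:=V_{-1}$. For $0<p<\infty$ the quantity
$$e_{p,\beta}(f,m)=\inf_{P\in\PP_m}\int|1-Pf|^p\,dV_\beta$$
measures the error in the Bergman space $A^p_\beta(\DD^n)$ if $\beta>-1$, and in the Hardy space $H^p(\DD^n)$ if $\beta=-1$.

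The Dirichlet-type space $\Dir_\alpha$, $\alpha\in\RR$, is defined by the norm
$$\Big\|\sum c_kz^k\Big\|_\alpha^2=\sum|c_k|^2(1+k_1)^\alpha\cdots(1+k_n)^\alpha,$$
and we put $\Delta_\alpha(f,m)=\inf_{P\in\PP_m}\|1-Pf\|_\alpha^2$. For $\alpha\leq0$ we have $\Dir_\alpha=A^2_{-1-\alpha}$ with equivalent norms.

In one variable the rate was found by B\'en\'eteau, Condori, Liaw, Seco and Sola \cite{BCLSS1}. If a stable $f$ vanishes somewhere on $\TT$, then $\Delta_\alpha(f,m)$ behaves like $m^{\alpha-1}$ for $\alpha<1$ and like $1/\log m$ for $\alpha=1$. In \cite{BCLSS2} the same authors raised the problem of extending these estimates to the bidisc. They solved it for functions of a single monomial $z_1^Mz_2^N$ and for certain products $f_1(z_1)f_2(z_2)$. Optimal approximants in several variables were studied further in \cite{SS}. Much more is known about the qualitative question. Stable polynomials are cyclic in the Hardy space \cite{NGN,Gel}, and the cyclic polynomials of the spaces $\Dir_\alpha$ over the bidisc are described in \cite{BKKLSS,KKRS}; for higher dimensions see \cite{Ber,Sam}. To our knowledge, however, sharp rates have been available only for functions that reduce to one variable.

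Our approach comes from Kosi\'nski's work on composition operators \cite{Kos}. He showed that their boundedness on the polydisc can be decided by two-sided estimates for the volumes of the sets $\{|g-\eta|\leq\delta\}$, where $g:\DD^n\to\DD$ and $\eta\in\TT$. We shall see that volumes of this kind also govern optimal approximation, with $\delta=1/m$. The zero set $Z(f)\subset\CC^n$ of a stable polynomial may be singular, so we replace the modulus of the function by the distance to its zeros:
$$d(z)=\dist(z,Z(f)),\qquad E_\delta=\{z\in\overline\DD^n:\ d(z)\leq\delta\}.$$

\bigskip

Suppose that $f$ is stable and has a zero on $\TT^n$. (Otherwise it has none in $\overline\DD^n$, by Hurwitz's theorem, and the errors decay exponentially.) In any dimension we prove that
\begin{itemize}
\item $e_{p,\beta}(f,m)\simeq V_\beta(E_{1/m})$ for all $p$ and $\beta$, and this is always of the order $m^{-\gamma}(\log m)^j$;
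\item in the Hardy space the error lies between $m^{-(n+1)/2}$ and $m^{-1}$, both bounds are attained, and logarithms do occur for $n=3$;
\item $\Delta_\alpha(f,m)\simeq m^{n\alpha}\sigma(E_{1/m})$ for $\alpha<1/n$, if all zeros of $f$ in $\overline\DD^n$ lie on $\TT^n$.
\end{itemize}
For the bidisc we solve the problem for polynomials completely:
\begin{itemize}
\item the order of $\Delta_\alpha(f,m)$ is given explicitly for every stable $f$ and every real $\alpha$.
\end{itemize}
For instance, if $f=2-z_1-z_2$, then
$$\Delta_\alpha(f,m)\simeq\begin{cases}
m^{2\alpha-3/2},&\alpha<1/2,\\
\sqrt{\log\log m}\,/(\sqrt m\,\log m),&\alpha=1/2,\\
(\log m/m)^{1-\alpha},&1/2<\alpha<1,\\
(\log m)^{-2},&\alpha=1.
\end{cases}$$
For $n\geq3$ and $\alpha>0$ we do not determine the rate outside the case listed above.

\bigskip

Several of our tools have a history. Means of the Taylor series of $1/f$ were used as approximants in \cite{BCLSS1,BCLSS2}, and the boundedness of $f(z)/f(rz)$ underlies \cite{Gel,KKRS}. Testing against measures of finite energy goes back to \cite{BS} and was carried over to the bidisc in \cite{BCLSS2,BKKLSS}. Lemma~\ref{lem:low} is an inequality of Plancherel--P\'olya type. Corollary~\ref{cor:range} and Lemma~\ref{lem:collar} adapt to singular zero sets the Julia--Carath\'eodory and Schwarz lemma arguments behind the volume bounds of \cite{Kos}. We also use resolution of singularities and the local description of stable polynomials in two variables from \cite{BKPS}.

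We write $a\preceq b$ if $a\leq Cb$, and $a\simeq b$ if also $b\preceq a$. Constants may depend on $f$ and on the space, but not on $m$, $\delta$ or the point considered. The integer $m$ is always large, and $D$ is the total degree of $f$. Thus $1-Pf\in\PP_{2m}$ for $P\in\PP_m$. All our rates keep their order when $m$ is multiplied by a constant, so for upper bounds it suffices to find $P\in\PP_{Cm}$. We shall often use the obvious inequality
\begin{equation}\label{eq:bern}
\|q\|_\alpha^2\preceq m^{n\alpha}\|q\|_0^2,\quad q\in\PP_{Cm},\ \alpha\geq0.
\end{equation}

\section{Preliminary and main results}

\subsection{Upper and lower bounds for the error}

Fix a smooth function $\varphi$ supported in $(-1,1)$ and equal to $1$ on $[-1/2,1/2]$. For a stable $f$ let $1/f=\sum G_k$ be the expansion into homogeneous polynomials, and put
$$P_m=\sum_{k\geq0}\varphi(k/m)G_k,\qquad Q_m=1-fP_m.$$
Every monomial of $Q_m$ has total degree in $(m/2,m+D]$. For $z\in\overline\DD^n$ the zeros $\lambda_i$ of $\lambda\mapsto f(\lambda z)$ satisfy $|\lambda_i|\geq1$. Define
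$$\rho(z)=\min\big(1,\min_i|\lambda_i-1|\big),\qquad y(z)=\min_i\log|\lambda_i|\in[0,\infty].$$
Since $\lambda_iz\in Z(f)$, we have $d\preceq\rho$ on $\overline\DD^n$ when $f$ is not constant.

\begin{lemma}[Upper bound]\label{lem:up}
For every $N$ and $z\in\overline\DD^n$,
$$|Q_m(z)|\preceq(1+m\rho(z))^{-N}\quad\text{and}\quad|Q_m(z)|\preceq e^{-my(z)/2}.$$
\end{lemma}

\begin{proof}
There is a Schwartz function $b$ with $\varphi(x)=\int e^{-x(1-it)}b(t)\,dt$. Differentiating at $x=0$ gives $\int b=1$ and $\int(1-it)^lb(t)\,dt=0$ for $l\geq1$. Consequently
$$Q_m(z)=\int\Big(1-G\Big(\frac{1-it}m\Big)\Big)b(t)\,dt,\qquad G(s):=\frac{f(z)}{f(e^{-s}z)}=\prod_i\frac{\lambda_i-1}{\lambda_i-e^{-s}}.$$
For $s=(1-it)/m$ each factor has modulus at most $1+|1-e^{-s}|/(1-e^{-1/m})$. Hence $|G(s)|\preceq(1+|t|)^D$ and $|Q_m(z)|\preceq1$.

Let $\rho=\rho(z)>0$. On the disc $|s|\leq\rho/4$ we have $|G|\leq2^D$. Let $T$ be the Taylor polynomial of $G$ at $0$ of degree $N-1$. Cauchy's estimates give $|G-T|\preceq(|s|/\rho)^N$ for $|s|\leq\rho/8$, and $|T|\preceq(|s|/\rho)^N$ for $|s|\geq\rho/8$. Thus
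$$|G(s)-T(s)|\preceq(1+|t|)^{D+N}(m\rho)^{-N}\quad\text{for all }s=(1-it)/m.$$
As $T(0)=1$, the term $1-T$ contributes nothing to the integral. This proves the first estimate.

The bound $|Q_m(z)|\preceq1$ used only that $\lambda\mapsto f(\lambda z)$ has no zeros in $\DD$. It therefore holds at all points $\lambda z$ with $|\lambda|<e^{y(z)}$. The function $\lambda\mapsto Q_m(\lambda z)$ vanishes at $0$ to order greater than $m/2$, and the Schwarz lemma gives the second estimate.
\end{proof}

\begin{lemma}[Lower bound]\label{lem:low}
If $q\in\PP_{2m}$ equals $1$ on $Z(f)$, then
$$\int|q|^p\,dV_\beta\succeq V_\beta(E_{1/m}).$$
\end{lemma}

\begin{proof}
Let $z\in E_{1/m}$. Then $q=1$ at a point within $1/m$ of $z$. By plurisubharmonicity, the integral of $|q|^p$ over the polydisc of radius $2/m$ centred at $z$, with respect to Lebesgue measure $du$, is $\succeq m^{-2n}$. Integrating in $z$ we get
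$$V_\beta(E_{1/m})\preceq\int_{\CC^n}|q(u)|^p\omega(u_1)\cdots\omega(u_n)\,du,\qquad\omega(u):=m^2A_\beta(\DD(u,2/m)).$$
By Fubini's theorem it remains to show that $\int_\CC|h|^p\omega\,du\preceq\int|h|^p\,dA_\beta$ for polynomials $h$ of one variable of degree at most $2m$.

For $|u|\leq1-4/m$ we have $\omega(u)\preceq(1-|u|)^\beta$ if $\beta>-1$, and $\omega(u)=0$ if $\beta=-1$. So this region causes no difficulty. The rest of the support of $\omega$ lies in the annulus $||u|-1|\leq4/m$, where $\omega\preceq m^{-\beta}$. Let $M(r)$ be the mean of $|h|^p$ over $|u|=r$. It is nondecreasing, while $r^{-2mp}M(r)$ is nonincreasing. Hence the annulus contributes at most a constant times
$$m^{-\beta-1}M(1-1/m)\preceq\int_{|u|\geq1-1/m}|h|^p\,dA_\beta.\qedhere$$
\end{proof}

To match the two bounds we need to know that the volume is regular in $\delta$. This is a standard consequence of resolution of singularities.

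\begin{lemma}\label{lem:vol}
Let $f$ be stable with a zero on $\TT^n$. There are $\gamma>0$ and an integer $j\geq0$ such that $V_\beta(E_\delta)\simeq\delta^\gamma\log^j(1/\delta)$ for $0<\delta\leq1/2$. If $\beta$ is rational, so is $\gamma$.
\end{lemma}

\begin{proof}
Let $S$ be the support of $V_\beta$. The graph of $d|_S$ is compact and semialgebraic. By the uniformization theorem \cite[Theorem~0.1]{BM} it is the image of a compact real-analytic manifold of dimension $\dim S$ under an analytic map. This gives an analytic map $\pi$ onto $S$ such that $d\circ\pi$ is analytic. We discard the components on which the Jacobian of $\pi$ vanishes identically. Almost every point of $S$ then has at least one preimage, and the number of preimages is bounded.

By Hironaka's theorem (see \cite[Chapter~2]{Wat}), after further substitutions in finitely many charts, $d\circ\pi$, the Jacobian and, for $\beta>-1$, the functions $1-|\pi_l|^2$ become monomials times nonvanishing factors. So $V_\beta(E_\delta)$ is bounded above and below by finite sums of constant multiples of integrals
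$$\int_{\{t\in(0,1)^{\dim S}:\ t^a\leq c\delta\}}t^b\,dt,$$
with the same exponents in both sums. Here $a_i\geq0$ are integers, and $b_i\in\mathbb Z+\beta\mathbb Z$ exceed $-1$ because $V_\beta$ is finite. If $a=0$, the integral vanishes for small $\delta$. Otherwise it is comparable to $\delta^\gamma\log^j(1/\delta)$, where $\gamma=\min_{a_i>0}(b_i+1)/a_i$ and the minimum is attained $j+1$ times. The latter case occurs, since $V_\beta(E_\delta)>0$ for all $\delta$.
\end{proof}

In particular $V_\beta(E_{T\delta})\preceq T^\gamma V_\beta(E_\delta)$ for $T\geq1$. Summing over the sets $E_{2^l/m}$ we obtain, for $N>\gamma$,
\begin{equation}\label{eq:tail}
\int(1+md)^{-N}\,dV_\beta\preceq V_\beta(E_{1/m}).
\end{equation}

\subsection{The volume theorem and its consequences}

\begin{theorem}\label{th:vol}
Let $f$ be a stable polynomial with a zero on $\TT^n$, let $0<p<\infty$ and $\beta\geq-1$. Then
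$$e_{p,\beta}(f,m)\simeq\int|1-P_mf|^p\,dV_\beta\simeq V_\beta(E_{1/m})\simeq m^{-\gamma}(\log m)^j,$$
where $\gamma$ and $j$ are as in Lemma~\ref{lem:vol}.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:up} and \eqref{eq:tail} give $\int|Q_m|^p\,dV_\beta\preceq V_\beta(E_{1/m})$. Lemma~\ref{lem:low} applies to $1-Pf$ for every $P\in\PP_m$.
\end{proof}

Thus the order of $e_{p,\beta}$ depends neither on $p$ nor on the multiplicities of the factors of $f$. Moreover, the single sequence $P_m$ is optimal up to a constant in all these spaces.

\begin{corollary}\label{cor:range}
Under the assumptions of Theorem~\ref{th:vol},
$$m^{-n(\beta+1)-(n+1)/2}\preceq e_{p,\beta}(f,m)\preceq m^{-\beta-2}.$$
The left-hand bound is attained by $n-z_1-\ldots-z_n$, and the right-hand one by $1-z_1$.
\end{corollary}

\begin{proof}
We have $\rho(e^{it}z)=\min(1,\min_i|\lambda_i-e^{it}|)\geq1-\max_l|z_l|$. So the mean of $(1+m\rho)^{-N-2}$ over the circle $\TT z$ is $\preceq m^{-1}(1+m(1-\max_l|z_l|))^{-N}$. Since $V_\beta$ is rotation invariant, Lemma~\ref{lem:up} yields
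\begin{equation}\label{eq:univ}
\int|Q_m|^p\,dV_\beta\preceq m^{-\beta-2}\quad\text{for every stable }f.
\end{equation}

For the other bound take a zero $a\in\TT^n$ and consider
$$F(x,\tau)=f\big(a_1e^{i(\tau+x_1)},\ldots,a_{n-1}e^{i(\tau+x_{n-1})},a_ne^{i\tau}\big).$$
As $F(0,\cdot)\not\equiv0$, the Weierstrass preparation theorem shows that the small roots $\tau_l(x)$ of $F(x,\cdot)$ have an analytic sum. For real $x$ stability gives $\Im\tau_l(x)\leq0$. The smooth function $\Im\sum\tau_l$ thus has a maximum, equal to $0$, at the origin, whence $|\Im\tau_l(x)|\preceq|x|^2$. For each real $x$ with $|x|\leq c\sqrt\delta$, therefore, an interval of real $\tau$ of length $\simeq\delta$ gives points of $E_\delta$. So $\sigma(E_\delta)\succeq\delta^{(n+1)/2}$. Moving the points of $E_{\delta/2}\cap\TT^n$ radially in each variable, we see that
\begin{equation}\label{eq:rad}
V_\beta(E_\delta)\succeq\delta^{n(\beta+1)}\sigma(E_{\delta/2}),
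\end{equation}
and the lower bound follows.

For $1-z_1$ the volume is clearly $\simeq\delta^{\beta+2}$. For $n-\sum z_l$ and $z\in E_\delta$, the real part gives $1-|z_l|\preceq\delta$ and $|\arg z_l|\preceq\sqrt\delta$. The imaginary part confines $\arg z_n$ to an interval of length $\preceq\delta$ when the other parameters are fixed. This matches the lower bound.
\end{proof}

If $f=\eta-g$, where $g:\DD^n\to\DD$ is a nonconstant polynomial and $\eta\in\TT$, then $\nabla f\neq0$ on $Z(f)\cap\overline\DD^n$ by the Julia--Carath\'eodory theorem. Hence $d\simeq|f|$ on $\overline\DD^n$, and the error is given by the very volumes studied in \cite{Kos}. As an example take
$$f=1-z_3h(z_1,z_2),\qquad h=z_1z_2-\tfrac1{16}(1-z_1)^2(1-z_2)^2.$$
On $\TT^2$ we have $|h|=1-\frac1{16}|1-z_1|^2|1-z_2|^2$. So $f$ is stable and $\sigma(E_\delta)\simeq\delta^{3/2}\log(1/\delta)$. The squared error in $H^2(\DD^3)$ is of the order $m^{-3/2}\log m$.

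To pass to positive $\alpha$ we need the zero set to be transversal to all coordinate directions.

\begin{lemma}\label{lem:collar}
Let $n\geq2$ and $\emptyset\neq Z(f)\cap\overline\DD^n\subset\TT^n$. Then

a) $d(z)\succeq1-|z_l|$ for $z\in\overline\DD^n$ and $l=1,\ldots,n$;

b) each circle in $\TT^n$ obtained by fixing all variables but one meets $E_\delta$ in a set of length $\preceq\delta$.
\end{lemma}

\begin{proof}
We may consider the first variable. For $\lambda\in\overline\DD$ let $R(\lambda)$ be the largest value of $1/|t|$ such that $f(\lambda,t\xi)=0$ for some $\xi\in\overline\DD^{n-1}$, or $0$ if there is no such $t$. Since $f(\lambda,0)\neq0$, the numbers $1/t$ are roots of a monic polynomial whose coefficients are holomorphic in $\lambda$ and continuous in $(\lambda,\xi)$. Therefore $R$ is continuous on $\overline\DD$ and subharmonic in $\DD$. By assumption $R<1$ in $\DD$. Comparison with a harmonic function on $1/2\leq|\lambda|\leq1$ gives $R(\lambda)\leq1-c(1-|\lambda|)$. So any zero $w$ with $|w_1|<1$ satisfies $\max_{l\geq2}|w_l|\geq1+c(1-|w_1|)$. This implies a).

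Let $\zeta=(\zeta_1,\zeta')\in\TT^n$, and let $t$ be the smaller of $1$ and the distance from $\zeta_1$ to the zeros of $f(\cdot,\zeta')$. There are at most $D$ such zeros, so b) will follow if we show that $d(\zeta)\succeq t$. Assume $t>0$ and put $z=((1-t/2)\zeta_1,\zeta')$. Then $|f(z)|\simeq|f(\zeta)|$, and by a) the ball of radius $ct$ about $z$ contains no zeros. Factoring $f$ on complex lines through $z$ gives
$$|f(w)|\leq|f(z)|\big(1+|w-z|/(ct)\big)^D.$$
By Cauchy's estimates $|\nabla f|\preceq|f(\zeta)|/t$ within distance $t$ of $\zeta$. Hence $d(\zeta)\succeq t$.
\end{proof}

\begin{theorem}\label{th:small}
Let $n\geq2$, $\emptyset\neq Z(f)\cap\overline\DD^n\subset\TT^n$ and $\alpha<1/n$. Then
$$\Delta_\alpha(f,m)\simeq m^{n\alpha}\sigma(E_{1/m}).$$
\end{theorem}

\begin{proof}
Lemma~\ref{lem:collar}a) gives $V_\beta(E_\delta)\preceq\delta^{n(\beta+1)}\sigma(E_{C\delta})$. Together with \eqref{eq:rad}, Lemma~\ref{lem:vol} and Theorem~\ref{th:vol}, this settles the case $\alpha\leq0$. For $\alpha>0$ the upper bound follows from \eqref{eq:bern} and Theorem~\ref{th:vol}. For the lower bound put $E=E_{1/m}\cap\TT^n$.

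\begin{claim}\label{cl:trace}
If $0<\alpha<1/n$, then $\|h\|^2_{L^2(E)}\preceq m^{-n\alpha}\|h\|_\alpha^2$ for $h\in\PP_{2m}$.
\end{claim}

\begin{proof}[Proof of the claim]
Write $h=\sum_Rh_R$, where $R=(R_1,\ldots,R_n)$ consists of powers of two and $h_R$ collects the monomials with $R_l\leq1+k_l<2R_l$. On a circle in the $l$-th direction, the maximum of $|h_R|^2$ is at most $R_l$ times its mean. Lemma~\ref{lem:collar}b) therefore gives $\|h_R\|_{L^2(E)}^2\preceq m^{-1}(\min_lR_l)\|h_R\|_0^2$. By the Cauchy--Schwarz inequality
$$\|h\|^2_{L^2(E)}\preceq\frac{\|h\|_\alpha^2}m\sum_{R_1,\ldots,R_n\leq4m}\frac{\min_lR_l}{(R_1\cdots R_n)^\alpha}\preceq m^{-n\alpha}\|h\|_\alpha^2.\qedhere$$
\end{proof}

Let $q=1-Pf$ with $P\in\PP_m$. For $\zeta\in E$ there is a zero $(\zeta_1e^{t_1},\ldots,\zeta_ne^{t_n})$ of $f$ with $|t_l|\leq2/m$. With $\vartheta_l=z_l\partial/\partial z_l$, Taylor's formula gives
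$$1\leq\sum_\nu\frac{(2/m)^{|\nu|}}{\nu!}|\vartheta^\nu q(\zeta)|,\quad\zeta\in E.$$
Take norms in $L^2(E)$, and use Claim~\ref{cl:trace} with $\|\vartheta^\nu q\|_\alpha\leq(2m)^{|\nu|}\|q\|_\alpha$. We get $\sigma(E)\preceq m^{-n\alpha}\|q\|_\alpha^2$.
\end{proof}

At $\alpha=1/n$ one gains by averaging. For any stable $f$ let $Q^*_m$ be the arithmetic mean of the polynomials $Q_M$, where $M$ runs over the powers of four with $D<M\leq m$. These polynomials have no monomials in common, and $\|Q_M\|_{1/n}\preceq1$ by \eqref{eq:bern} and \eqref{eq:univ}. Hence $f$ divides $1-Q_m^*$, and
\begin{equation}\label{eq:avg}
\|Q_m^*\|_{1/n}^2\preceq1/\log m,\qquad|Q_m^*|\preceq1\text{ on }\overline\DD^n.
\end{equation}
For $f=1-z_1\cdots z_n$ we have $\sigma(E_\delta)\simeq\delta$, so Theorem~\ref{th:small} fails at $\alpha=1/n$.

\subsection{Sharp rates on the bidisc}

Let $n=2$. Write a stable polynomial as
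$$f=f_1(z_1)f_2(z_2)g(z_1,z_2),$$
where all zeros of $f_1$ and $f_2$ lie on $\TT$, and $g$ has no factor $z_l-a$ with $a\in\TT$. By Hurwitz's theorem the set $Y=Z(g)\cap\overline\DD^2$ is contained in $\TT^2$. From now on $d$, $y$, $E_\delta$ and $Q_m$ refer to $g$.

If $Y$ is infinite, we put $K=\infty$. In this case $Y$ contains a real-analytic arc on which neither coordinate is constant.

Suppose that $Y$ is finite and nonempty; then $g$ has no common factor with its reflection. Near $a\in Y$ we use the coordinates $w_l$ given by $z_l=a_l(1+iw_l)/(1-iw_l)$, in which the bidisc becomes a product of upper half-planes. By \cite[Theorem~1.2]{BKPS}, near $w=0$ the set $Z(g)$ is a union of finitely many branches
\begin{equation}\label{eq:branch}
w_2+h(w_1)+w_1^\kappa\,\psi(w_1^{1/M})=0.
\end{equation}
Here $h$ is a real polynomial with $h(0)=0$ and $h'(0)>0$, the integer $\kappa\geq2$ is even, $M\geq1$, and $\psi$ is holomorphic near $0$ with $\Im\psi(0)>0$. The largest $\kappa$, over all branches and all $a\in Y$, is the \emph{contact order} $K$. This notion was introduced in \cite{BPS}.

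For real $w$ near $0$ we have
\begin{equation}\label{eq:dist}
d\simeq\min_{\text{branches}}\big(|w_2+h(w_1)|+|w_1|^\kappa\big).
\end{equation}
Indeed, the upper estimate follows by varying $w_2$. Conversely, if a point of \eqref{eq:branch} lies within $\varepsilon$ of $w$, then $w_2+h(w_1)+w_1^\kappa(\psi(0)+o(1))=O(\varepsilon)$. The imaginary part gives $|w_1|^\kappa\preceq\varepsilon$, and then $|w_2+h(w_1)|\preceq\varepsilon$. It follows that
\begin{equation}\label{eq:K}
\sigma(E_\delta)\simeq\delta^{1+1/K},\qquad d(\zeta)\succeq\dist(\zeta,Y)^K\quad(\zeta\in\TT^2).
\end{equation}
The first relation also holds for $K=\infty$, by Corollary~\ref{cor:range} and the presence of an arc in $Y$.

Let $\alpha\leq1$. Put $A_m=0$ if $f_1f_2$ is constant. Otherwise put $A_m=m^{\alpha-1}$ for $\alpha<1$ and $A_m=1/\log m$ for $\alpha=1$. Put $B_m=0$ if $Y=\emptyset$, and otherwise read $B_m$ from the table:
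$$\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c}
&K<\infty&K=\infty\\\hline
\alpha<1/2&m^{2\alpha-1-1/K}&m^{2\alpha-1}\\
\alpha=1/2&(\log\log m/m)^{1/K}/\log m&1/\log m\\
1/2<\alpha<1&(\log m/m)^{2(1-\alpha)/K}&1\\
\alpha=1&(\log m)^{-2}&1
\end{array}$$

\begin{theorem}\label{th:bidisc}
Let $f$ be a stable polynomial in two variables with a zero on $\TT^2$. Then $\Delta_\alpha(f,m)\simeq A_m+B_m$ for $\alpha\leq1$, and $\Delta_\alpha(f,m)\simeq1$ for $\alpha>1$.
\end{theorem}

For $2-z_1-z_2$ we have $\sigma(E_\delta)\simeq\delta^{3/2}$. So $K=2$, which gives the rates in the introduction. The logarithms in the two middle rows have a simple source. Zeros at distance $T/m$ from the torus can be accommodated by high frequencies of size $e^{-T}$. For $\alpha\geq1/2$ this is cheap enough only when $T$ grows with $m$.

\begin{lemma}\label{lem:arc}
Let $Y\neq\emptyset$ and $1/2\leq\alpha\leq1$. If $q\in\PP_{2m}$ equals $1$ on $Z(g)$, then $\|q\|_\alpha^2\succeq B_m$.
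\end{lemma}

\begin{proof}
If $\alpha=1$ and $K<\infty$, it suffices to evaluate $q$ at a point of $Y$ and apply the Cauchy--Schwarz inequality. In the other cases we use an arc
$$z(x)=\big(e^{is_1(x)},e^{is_2(x)+r(x)}\big)\in Z(g),\quad L/2\leq x\leq L,$$
where $s_1,s_2,r$ are real and $|s_1'|\simeq|s_2'|\simeq1$. If $K=\infty$, we take a fixed arc in $Y$, so that $r=0$. If $K<\infty$, we put $w_1=x$ in a branch \eqref{eq:branch} with $\kappa=K$. Then $|r|\preceq L^K$, and the small number $L$ is at our disposal.

Let $\mu_k$ be the mean of $z(x)^k$ over $[L/2,L]$. The mean of $q(z(x))$ is $1$, so
$$1\leq\|q\|_\alpha^2\,\mathcal E,\qquad\mathcal E:=\sum_{0\leq k_1,k_2\leq2m}|\mu_k|^2(1+k_1)^{-\alpha}(1+k_2)^{-\alpha}.$$

Let $R_1,R_2$ be powers of two and $R=\max(R_1,R_2)$. Push the normalized measure on $[L/2,L]$ forward to $\TT^2$ by $(e^{is_1},e^{is_2})$. A box with sides $1/R_1$ and $1/R_2$ has mass $\preceq\min(1,(LR)^{-1})$. Multiply the measure by any function of modulus at most $1$, and convolve it with the normalized indicator of such a box centred at the identity. The result has $L^1$ norm $\preceq1$ and supremum $\preceq R_1R_2\min(1,(LR)^{-1})$. By Plancherel's theorem, the latter quantity bounds the sum of the squared Fourier coefficients of the multiplied measure over $|k_l|<2R_l$. Expanding $e^{k_2r(x)}$ in a power series and using the triangle inequality in $\ell^2$, we obtain
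$$\mathcal E\preceq\sum_{R_1,R_2\leq4m}e^{CRL^K}(R_1R_2)^{1-\alpha}\min\big(1,(LR)^{-1}\big).$$
For $K=\infty$ the exponential is absent. Then $\mathcal E\preceq\log m$ if $\alpha=1/2$, and $\mathcal E\preceq1$ if $\alpha>1/2$, as required.

Let $K<\infty$ and $\alpha<1$. Summing over the smaller of $R_1,R_2$ gives
$$\mathcal E\preceq\sum_{R\leq4m}e^{CRL^K}R^{2-2\alpha}\min\big(1,(LR)^{-1}\big).$$
If $\alpha=1/2$, take $L^K=c\log\log m/m$ with $4Cc=1/2$. The terms with $R\leq m/\log\log m$ sum to $O(L^{-1}\log m)$. There are $O(\log\log\log m)$ other terms, each $O(L^{-1}\sqrt{\log m})$. Hence $\mathcal E\preceq L^{-1}\log m\simeq1/B_m$.

If $\alpha>1/2$, take $L^K=c\log m/m$ with $4Cc=(2\alpha-1)/4$. The terms with $R\leq m^{3/4}$ sum to $O(L^{2\alpha-2})$. The others sum to at most a constant times
$$L^{-1}m^{4Cc+3(1-2\alpha)/4}=L^{-1}m^{(1-2\alpha)/2}\leq L^{2\alpha-2},$$
because $L\geq m^{-1/2}$. Again $\mathcal E\preceq1/B_m$.
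\end{proof}

The matching upper bound rests on the next lemma, whose proof closes the paper.

\begin{lemma}\label{lem:loc}
Let $K<\infty$, $1/2\leq\alpha<1$ and $C_0>0$. Put
$$\begin{array}{lll}
L=(C_0\log\log m/m)^{1/K},&\theta=3/4&\text{if }\alpha=1/2,\\
L=(C_0\log m/m)^{1/K},&\theta=1/2&\text{if }\alpha>1/2.
\end{array}$$
There is $u\in\PP_m$ such that $\|u\|_\alpha^2\preceq B_m$, $|u|\preceq1$ on $\TT^2$, and
$$|1-u(\zeta)|\preceq m^\theta d(\zeta)+m^{-2}\quad\text{for }\zeta\in\TT^2\text{ with }\dist(\zeta,Y)\leq L.$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:bidisc}]
For $\alpha>1$ evaluation at a point of $\TT^2$ is bounded, which gives the assertion. Let $\alpha\leq1$.

We start with the lower bound. Let $q=1-Pf$ with $P\in\PP_m$. If, say, $f_1(a)=0$, then
$$1=|q(a,0)|^2\leq\|q\|_\alpha^2\sum_{k\leq2m}(1+k)^{-\alpha},$$
so $\|q\|_\alpha^2\succeq A_m$. The bound by $B_m$ follows from Lemma~\ref{lem:arc} if $\alpha\geq1/2$. If $\alpha<1/2$, it follows from Theorem~\ref{th:small}, \eqref{eq:K} and the inequality $\Delta_\alpha(f,m)\geq\Delta_\alpha(g,m+D)$.

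For the upper bound we need $q\in\PP_{Cm}$ such that $f$ divides $1-q$ and $\|q\|_\alpha^2\preceq A_m+B_m$. If $K=\infty$ and $\alpha>1/2$, then $q=1$ will do, so we exclude this case.

\emph{The factor $g$, for $\alpha<1$.} If $Y=\emptyset$, then $Q_m$ is exponentially small by Lemma~\ref{lem:up}. If $Y\neq\emptyset$ and $\alpha<1/2$, we use Theorem~\ref{th:small} and \eqref{eq:K}. If $K=\infty$ and $\alpha=1/2$, we use \eqref{eq:avg}. In the remaining case take $u$ from Lemma~\ref{lem:loc} and put
$$q=u+(1-u)Q_m.$$
Then $g$ divides $1-q=(1-u)(1-Q_m)$. By \eqref{eq:bern} it is enough to prove that
\begin{equation}\label{eq:goal}
m^{2\alpha}\int|1-u|^2|Q_m|^2\,d\sigma\preceq B_m.
\end{equation}

By Lemmas~\ref{lem:up} and~\ref{lem:loc}, \eqref{eq:tail} and \eqref{eq:K}, the set $\dist(\zeta,Y)\leq L$ contributes $O(m^{2\alpha+2\theta-3-1/K}+m^{-2})$ to the left-hand side. The first term is $m^{-1/2-1/K}$ for $\alpha=1/2$ and $m^{2\alpha-2-1/K}$ otherwise, so this is $O(B_m)$. On the set $d\geq m^{-3/4}$ we have $|Q_m|\preceq m^{-2}$, and its contribution is negligible too.

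Now let $\dist(\zeta,Y)>L$ and $d(\zeta)<m^{-3/4}$. By \eqref{eq:K}, $\zeta$ is within $o(1)$ of some $a\in Y$. By \eqref{eq:dist}, its coordinates satisfy $|w_2+h(w_1)|\preceq m^{-3/4}=o(L)$ for some branch, while $|w|\succeq L$. Since $h'(0)>0$, the numbers $w_1$ and $w_2$ have opposite signs. Therefore the distance from $\zeta_1/\zeta_2$ to $a_1/a_2$ is $\succeq L$ and tends to zero. So $\zeta_1/\zeta_2$ is at distance $\succeq L$ from $a_1'/a_2'$ for every $a'\in Y$.

The quotient of the coordinates is constant on the circle $\TT\zeta$. Thus the whole circle is at distance $\succeq L$ from $Y$, and $d\succeq L^K$ on it. It follows that $y(\zeta)\geq cL^K$, with $c>0$ independent of $C_0$. Multiplying the two estimates of Lemma~\ref{lem:up} gives
$$|Q_m(\zeta)|^2\preceq e^{-cmL^K/2}(1+md(\zeta))^{-N}.$$
These points contribute $O(m^{2\alpha-1-1/K}e^{-cmL^K/2})$, which is $O(B_m)$ if $C_0$ is large. This proves \eqref{eq:goal}.

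\emph{The factors $f_1$ and $f_2$, for $\alpha<1$.} Let $Q'(z_1)$ and $Q''(z_2)$ be the polynomials of Lemma~\ref{lem:up} built from $f_1$ and $f_2$. They vanish if the corresponding factor is constant. Their monomials have degree $\simeq m$, so \eqref{eq:univ} gives $\|Q'\|_\alpha^2+\|Q''\|_\alpha^2\preceq A_m$.

Their multiplier norms on $\Dir_\alpha$ are bounded in $m$. For $\alpha\leq0$ this holds because they are bounded functions. For $0<\alpha<1$ it suffices to work in one variable. Split $v\in\Dir_\alpha$ into blocks $v_l$ with degrees in $[lm,(l+1)m)$. Then
$$\|Q'v\|_\alpha^2\preceq\sum_{l\geq0}((l+1)m)^\alpha\|Q'v_l\|_0^2.$$
The terms with $l\geq1$ are $\preceq\|v_l\|_\alpha^2$. The term with $l=0$ is at most $m^\alpha\|Q'\|_0^2\sup_\TT|v_0|^2\preceq m^\alpha m^{-1}m^{1-\alpha}\|v\|_\alpha^2$.

If $q_g$ is the polynomial found for $g$, then
$$q=Q'+(1-Q')Q''+(1-Q')(1-Q'')q_g$$
has the required norm, and $1-q=(1-Q')(1-Q'')(1-q_g)$ is divisible by $f$.

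\emph{The case $\alpha=1$.} Here $Y$ is finite. If it is empty, put $K=2$ in what follows. Let $Y_l$ be the set of $l$-th coordinates of the points of $Y$, and let $M=\lfloor m^{1/(2K)}\rfloor$. Let $u_l(z_l)$ be the polynomial $Q_M^*$ built from the one-variable stable polynomial $f_l\prod_{a\in Y_l}(z_l-a)^{4K}$. By \eqref{eq:avg}, $u_l$ is bounded and $\|u_l\|_1^2\preceq1/\log m$. If $Y\neq\emptyset$, then Bernstein's inequality, Taylor's formula and \eqref{eq:K} give
$$|1-u_l(\zeta_l)|\preceq\big(M\dist(\zeta_l,Y_l)\big)^{4K}\preceq m^2d(\zeta)^4,\quad\zeta\in\TT^2.$$
Hence $|(1-u_l)Q_m|\preceq m^{-2}$ on $\TT^2$. This is also true if $Y=\emptyset$, when $Q_m$ is exponentially small.

Put $u=u_1u_2$ if $f_1f_2$ is constant, and $u=u_1+u_2-u_1u_2$ otherwise. Since $\|u_1u_2\|_1=\|u_1\|_1\|u_2\|_1$, we have $\|u\|_1^2\preceq A_m+B_m$. In both cases $f_1f_2$ divides $1-u$, and $\|(1-u)Q_m\|_1^2\preceq m^{-2}$ by \eqref{eq:bern}. So $q=u+(1-u)Q_m$ is as required.
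\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loc}]
Note that $m^{-1/2}\leq L\leq m^{-1/(2K)}$. Let $W^\alpha$ denote the $L^2$ Sobolev space of order $\alpha$. On polynomials $\|\cdot\|_\alpha\preceq\|\cdot\|_{W^\alpha(\TT^2)}$. As $0<\alpha<1$, the description of $W^\alpha$ by difference quotients shows that
\begin{equation}\label{eq:alg}
\|vv'\|_{W^\alpha}\preceq\|v\|_\infty\|v'\|_{W^\alpha}+\|v'\|_\infty\|v\|_{W^\alpha}.
\end{equation}

Fix $a\in Y$ and a branch \eqref{eq:branch} at $a$. In the holomorphic coordinates $x_1=h(w_1)$, $x_2=w_2$ the closed bidisc is given near $a$ by $\Im x_1,\Im x_2\geq0$. Let $\chi(x)=\int\widehat\chi(\xi)e^{i\xi x}d\xi$ be a smooth compactly supported function equal to $1$ on a large fixed interval about $0$. Let $\eta$ be smooth and supported in $(1,2)$, with $\int\eta=1$. Define
$$U(x)=\iint\widehat\chi(\xi)\,\eta\big(\tau-\sqrt{1+\xi^2}\big)e^{i\xi x_1+i\tau(x_1+x_2)}\,d\xi\,d\tau.$$
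The amplitude is a Schwartz function, and $\tau>|\xi|$ on its support. So $U$ is holomorphic on the product of upper half-planes, and it decreases rapidly, together with its derivatives, on the closure. Moreover $U(x_1,-x_1)=\chi(x_1)$ for real $x_1$.

If $\alpha>1/2$, put $H=1$. If $\alpha=1/2$, let $H(s)$ be the arithmetic mean of the functions $\int\eta(\tau)e^{it\tau s}d\tau$, where $t$ runs over the powers of two in $[m^{2/3},m^{3/4}]$. Put
$$v(x)=U(x/L)\,H(x_1+x_2).$$
The derivatives of $v$ of order $l\geq0$ are $O(m^{\theta l})$, and $v(x_1,-x_1)=\chi(x_1/L)$.

\begin{claim}
$\|v\|^2_{W^\alpha(\RR^2)}\preceq B_m$.
\end{claim}

\begin{proof}[Proof of the claim]
For $\alpha>1/2$ scaling gives the bound $L^{2-2\alpha}\simeq B_m$. Let $\alpha=1/2$. The functions averaged in $H$ have disjoint spectra and bounded norms in $W^{1/2}(\RR)$, and their number is $\simeq\log m$. So $\|H\|_{W^{1/2}}^2\preceq1/\log m$.

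Use the variables $(x_1,x_1+x_2)$, and let $\Phi$ be the Fourier transform of $U$ in them. Up to a constant factor,
$$\widehat v(\xi,\tau)=\int L^2\Phi(L\xi,L\tau')\widehat H(\tau-\tau')\,d\tau'.$$
On the support of the integrand $\tau-\tau'\geq1/L$. Hence
$$1+|\xi|+|\tau|\preceq(\tau-\tau')(1+L|\xi|+L|\tau'|).$$
Minkowski's inequality now gives $\|v\|_{W^{1/2}}\preceq L^{1/2}\|H\|_{W^{1/2}}$, and $L/\log m\simeq B_m$.
\end{proof}

Multiply $v$ by a fixed smooth cutoff equal to $1$ near $a$, and extend it by zero to $\overline\DD^2$. The antiholomorphic derivatives of the product are supported where $|x|\succeq1$, so they are $O(m^{-N})$ for every $N$. Let $v_1,\ldots,v_J$ be the functions obtained in this way from all branches at all points of $Y$, and put
$$\tilde u=1-(1-v_1)\cdots(1-v_J).$$
Its derivatives of order $l\geq0$ are $O(m^{\theta l})$, and $\bar\partial\tilde u=O(m^{-N})$. By \eqref{eq:alg} and the claim, $\|\tilde u\|_{W^\alpha(\TT^2)}^2\preceq B_m$.

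Let $\zeta\in\TT^2$ be within $L$ of $a\in Y$. By \eqref{eq:dist} there is a branch for which $|x_1+x_2|\preceq d(\zeta)$. The corresponding $v_i$ equals $1$ at $(x_1,-x_1)$, by the choice of $\chi$. Therefore $|1-\tilde u(\zeta)|\preceq m^\theta d(\zeta)$.

Finally, let $u$ be the part of the Fourier series of $\tilde u|_{\TT^2}$ with $0\leq k_1,k_2\leq m$. Then $\|u\|_\alpha^2\preceq B_m$. If $k_1<0$ or $k_2<0$, Stokes' formula in that variable shows that the $k$-th coefficient of $\tilde u$ is $O(m^{-N})$. Also, every coefficient with $k\neq0$ is $O((m^\theta/|k|)^l)$ for each $l$, and $\theta<1$. We use the first bound when $\max(|k_1|,|k_2|)\leq m$ and the second one otherwise. This gives $|u-\tilde u|\preceq m^{-2}$ on $\TT^2$, and the lemma follows.
\end{proof}

\end{document}
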